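# A short proof of the operator Fejér–Riesz theorem with gaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jindal and Zalar proved that an operator polynomial of degree $d$ that is positive semidefinite on a compact semialgebraic subset of the line has a weighted sum-of-squares certificate of degree at most $d+c$. The constant $c$ depends only on a saturated description of the set. We give a short proof of the full theorem. It uses the classical operator Fejér–Riesz theorem and three elementary identities: an expansion involving a Bézoutian, Brahmagupta's identity, and a geometric sum.

## 1. Introduction

Let $\mathcal H$ be a real or complex Hilbert space of any dimension. For a polynomial $A=\sum A_kx^k$ with bounded operator coefficients, put $A^*=\sum A_k^*x^k$. We call $A$ *hermitian* if $A^*=A$.

For $S=\{g_1,\dots,g_s\}\subset\mathbb R[x]$, put $g_0=1$ and
$$K_S=\{x\in\mathbb R: g_j(x)\ge0\text{ for all }j\}.$$
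The quadratic module $M(S)$ consists of the sums $\sum_{j=0}^s g_j\sigma_j$ in which each $\sigma_j$ is a sum of squares in $\mathbb R[x]$. It is *saturated* if it contains every real polynomial that is nonnegative on $K_S$.

**Theorem 1** (Jindal–Zalar [JZ, Theorem A]). *Suppose that $K_S$ is nonempty and compact and that $M(S)$ is saturated. There is an integer $c_S\ge0$, depending only on $S$, with the following property. For every real or complex Hilbert space $\mathcal H$, every integer $d\ge0$, and every hermitian $F\in\mathcal B(\mathcal H)[x]$ with $\deg F\le d$, we have $F\succeq0$ on $K_S$ if and only if*
$$F=\sum_{j=0}^s g_j\sum_{i=1}^r F_{j,i}^*F_{j,i},\qquad F_{j,i}\in\mathcal B(\mathcal H)[x],$$
*where $r=1$ in the complex case and $r=2$ in the real case. The factors can be chosen so that $\deg(g_jF_{j,i}^*F_{j,i})\le d+c_S$.*

### Earlier results

For scalar polynomials and the preordering generated by the natural description of the set, certificates exist by Kuhlmann and Marshall [KM]. They need no increase in degree, by Kuhlmann, Marshall and Schwartz [KMS]. Scheiderer [S1, S2] characterized the saturated modules $M(S)$. Zalar [Z] proved Theorem 1 for matrices, without the degree bound. Sun and Zalar [SZ] obtained degree bounds for matrices on the union of an interval and a point.

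To our knowledge, the only previous proof of Theorem 1 is the one in [JZ, Sections 2–5]. It has four main parts.

1. The problem is reduced to quadratic $F$ by a penalty argument and weak operator compactness.
2. For a union of intervals, a symmetric pencil is obtained from an inverse eigenvalue theorem, and its degree-preserving congruences are classified. This gives a certificate for a scalar polynomial multiple of $F$.
3. The multiplier is removed using Scheiderer's saturation theorem.
4. Isolated points are added using Douglas' lemma, cutoff polynomials and Zalar's matrix theorem. Finite sets have a separate proof.

### What is new

The contribution of this paper is the proof. It has no reduction to degree two, no limit of certificates and no pencil. It uses neither Scheiderer's saturation theorem nor the matrix case, so it also reproves Zalar's theorem. Three observations replace these steps.

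- A single change of basis transfers positivity from a union of intervals to a half-line, in every degree at once.
- Exchanging the endpoints of one interval produces a second multiplier coprime to the first.
- Brahmagupta's identity gives an explicit certificate at an isolated point.

We prove the following statement, which does not involve $S$. By a *column* we mean a polynomial with coefficients in $\mathcal B(\mathcal H,\mathcal H^n)$ for some $n\ge1$.

**Theorem 2.** *Let $K\subset\mathbb R$ be a disjoint union of $\ell\ge0$ nondegenerate compact intervals and $\nu\ge0$ points. There are polynomials $e_1,\dots,e_{3\nu+4}\in\mathbb R[x]$, nonnegative on $K$ and depending only on $K$, with the following property. If $\mathcal H$ is a complex Hilbert space, $d\ge0$, and $F\in\mathcal B(\mathcal H)[x]$ is hermitian with $\deg F\le d$ and $F\succeq0$ on $K$, then*
$$F=\sum_{k}e_kA_k^*A_k$$
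*for some columns $A_k$ with $\deg A_k\le d/2+5\ell+2$.*

Saturation is then used once, to represent the fixed polynomials $e_k$.

### Ideas taken from earlier work

The use of a rational map built from the endpoints comes from [JZ]. So does the splitting off of a square by Douglas' lemma [D] at an isolated point. Finding multipliers $h^2$ with no common zero and combining them is Zalar's strategy in [Z], where the multipliers depend on $F$. Lemma 5 is a special case of [S3, Proposition 2.7]; see also [KMS, Lemma 2.1].

Diagonalizing a Bézoutian on a fibre goes back to Hermite; see [KS] for a geometric account. The basis in Lemma 3 is a homogeneous version of the basis $x^jh(x)^k$ used, for example, in [DV]. Everything we need from these sources is proved below.

## 2. Factorization on the line and the half-line

Hilbert spaces are complex until the last paragraph of Section 5. The one theorem we quote is the following.

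**Operator Fejér–Riesz theorem** (Rosenblum [R]; see [DR]). *If $\Phi(\zeta)=\sum_{k=-n}^n\Phi_k\zeta^k$ has coefficients in $\mathcal B(\mathcal H)$ and $\Phi(\zeta)\succeq0$ for $|\zeta|=1$, then there is $T\in\mathcal B(\mathcal H)[\zeta]$ with $\deg T\le n$ and $\Phi(\zeta)=T(\zeta)^*T(\zeta)$ for $|\zeta|=1$.*

It has two standard consequences for $L\in\mathcal B(\mathcal H)[x]$ with $\deg L\le2n$. All factors below lie in $\mathcal B(\mathcal H)[x]$.

**(F1)** *If $L\succeq0$ on $\mathbb R$, then $L=R^*R$ with $\deg R\le n$.*

Indeed, $L(x)=(1+x^2)^n\Phi(\zeta)$, where $\zeta=(x-\mathrm i)/(x+\mathrm i)$ and $\Phi$ is as in the theorem. Take $R(x)=(x+\mathrm i)^nT(\zeta)$.

**(F2)** *If $L\succeq0$ on $(0,\infty)$, then $L=C^*C+xD^*D$ with $\deg C\le n$ and $\deg D\le n-1$.*

Indeed, (F1) gives $L(x^2)=R(x)^*R(x)$ with $\deg R\le2n$. Write $R(x)=C(x^2)+xD(x^2)$ and take the even part of $R^*R$.

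## 3. Unions of intervals

Let $[a_1,b_1],\dots,[a_\ell,b_\ell]$ be disjoint intervals with $a_j<b_j$. Put
$$K_0=\bigcup_{j=1}^\ell[a_j,b_j],\qquad \Delta=-\prod_{j=1}^\ell(x-a_j)(x-b_j),$$
so that $K_0=\{\Delta\ge0\}$. We allow $\ell=0$, in which case $K_0=\varnothing$ and $\Delta=-1$.

**Lemma 3.** *There are $w_1,w_2\in\mathbb R[x]$, depending only on $K_0$ and having no common complex zero, with the following property. If $F\in\mathcal B(\mathcal H)[x]$ is hermitian, $\deg F\le d$, and $F\succeq0$ on $K_0$, then for each $w\in\{w_1,w_2\}$ there are columns $A,B$ such that*
$$w^2F=A^*A+\Delta B^*B,\qquad \deg A,\ \deg B\le d/2+3\ell+1.\tag{1}$$

*Proof.* If $\ell=0$, take $w_1=w_2=1$ and $B=N(x+\mathrm i)^{\lceil d/2\rceil}I$. For large $N$ we have $F+B^*B\succeq0$ on $\mathbb R$, and (F1) supplies $A$.

Now let $\ell\ge1$. Choose any factorization $\Delta=PQ$ in $\mathbb R[x]$ such that $P$ vanishes at one endpoint of each interval and $Q$ vanishes at the other. Then $P$ and $Q$ are coprime and have degree $\ell$. Put
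$$t=\frac PQ,\qquad \beta(z,x)=\frac{P(z)Q(x)-P(x)Q(z)}{z-x},\qquad w=P'Q-PQ'.$$
The Bézoutian $\beta$ is a polynomial of degree less than $\ell$ in each variable, and
$$\beta(x,x)=w(x),\qquad \beta(z,x)=0\ \text{ if } z\ne x\text{ and }t(z)=t(x).\tag{2}$$
We prove (1) for every such $w$, and then choose two of them.

*Step 1: expansion in powers of $t$.* Let $m=\lceil d/(2\ell)\rceil+1$. The polynomials
$$x^jP^kQ^{2m-k}\qquad(0\le j<\ell,\ \ 0\le k\le2m)$$
are linearly independent. Indeed, suppose $\sum_k c_kP^kQ^{2m-k}=0$ with $\deg c_k<\ell$. The first nonzero $c_k$ would be divisible by $P$, which is impossible. Counting dimensions, these polynomials form a basis of the polynomials of degree less than $(2m+1)\ell$.

The polynomial $\beta(z,x)w(x)F(x)$ has degree less than $\ell$ in $z$, and degree less than $d+3\ell\le(2m+1)\ell$ in $x$. Hence there are operators $L_{ijk}\in\mathcal B(\mathcal H)$ with
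$$\beta(z,x)w(x)F(x)=\sum_{i,j=0}^{\ell-1}\sum_{k=0}^{2m}z^ix^jP(x)^kQ(x)^{2m-k}L_{ijk}.$$
Let $L(y)\in\mathcal B(\mathcal H^\ell)[y]$ be the block matrix with $(i,j)$ entry $\sum_kL_{ijk}y^k$. Let $V(x)$ be the column with entries $I,xI,\dots,x^{\ell-1}I$. Then $\deg L\le2m$, and for real $z,x$ with $Q(x)\ne0$ the expansion reads
$$\beta(z,x)w(x)F(x)=Q(x)^{2m}\,V(z)^*L(t(x))V(x).\tag{3}$$

*Step 2: $L(y)\succeq0$ for $y>0$.* On $(a_j,b_j)$ the function $t=\Delta/Q^2$ is positive and continuous. It tends to $0$ at one end and to $+\infty$ at the other. So for each $j$ there is $\lambda_j\in(a_j,b_j)$ with $t(\lambda_j)=y$. By (2) and (3),
$$V(\lambda_i)^*L(y)V(\lambda_j)=\delta_{ij}\,\frac{w(\lambda_j)^2}{Q(\lambda_j)^{2m}}\,F(\lambda_j)\qquad(1\le i,j\le\ell).$$
Thus $U^*L(y)U$ is block diagonal and positive semidefinite, where $U=[\,V(\lambda_1)\ \cdots\ V(\lambda_\ell)\,]$. The operator $U$ is a Vandermonde matrix with distinct nodes, so it is invertible. Hence $L(y)\succeq0$.

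*Step 3: factorization.* By (F2), $L(y)=C(y)^*C(y)+yD(y)^*D(y)$ with $\deg C\le m$ and $\deg D\le m-1$. Therefore
$$A=Q^m\,C(P/Q)\,V,\qquad B=Q^{m-1}D(P/Q)\,V$$
are polynomials in $x$, of degree less than $(m+1)\ell<d/2+3\ell$. Setting $z=x$ in (3) gives $w^2F=A^*A+PQ\,B^*B$ wherever $Q\ne0$, and hence identically. This is (1).

*Step 4: two coprime multipliers.* Let $w_1$ come from $P=\prod_j(x-a_j)$ and $Q=-\prod_j(x-b_j)$. Let $w_2$ come from the same products with $a_1$ and $b_1$ exchanged. Since $w=\Delta\,(P'/P-Q'/Q)$,
$$w_1-w_2=2\Delta\Bigl(\frac1{x-a_1}-\frac1{x-b_1}\Bigr)=2(b_1-a_1)\prod_{j=2}^\ell(x-a_j)(x-b_j).$$
A common zero of $w_1$ and $w_2$ would therefore be an endpoint. At an endpoint exactly one of $P'Q$ and $PQ'$ is nonzero, so $w_1$ does not vanish there. ∎

## 4. An isolated point

**Lemma 4.** *Let $\xi\in\mathbb R\setminus K_0$. There are $u,q\in\mathbb R[x]$, depending only on $K_0$ and $\xi$, with the following properties.*

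*(a) We have $q(\xi)\ne0$, and both $u$ and $u\Delta$ are nonnegative on $K_0\cup\{\xi\}$.*

*(b) Suppose $G=A^*A+\Delta B^*B$ for columns $A,B$ of degree at most $n$, and $G(\xi)\succeq0$. Then*
$$q^2G=Z^*Z+uX^*X+u\Delta\,Y^*Y$$
*for some columns $X,Y,Z$ of degree at most $n+2\ell+1$.*

*Proof.* Put $\alpha=(-\Delta(\xi))^{-1/2}$, $p=\alpha+\gamma(x-\xi)$ and $u=1+p^2\Delta$. Then $u(\xi)=0$, and we choose $\gamma\in\mathbb R$ so that
$$u'(\xi)=\alpha^2\Delta'(\xi)+2\alpha\gamma\Delta(\xi)\ne0.$$
Let $q=u/(x-\xi)$. Since $u\ge1$ on $K_0$, part (a) holds.

For (b), the hypothesis $G(\xi)\succeq0$ says that $\|B(\xi)v\|\le\|\alpha A(\xi)v\|$ for all $v\in\mathcal H$. So $\alpha A(\xi)v\mapsto B(\xi)v$ is a well-defined contraction on the range of $A(\xi)$. Extend it by continuity, and by zero on the orthogonal complement, to a contraction $\Gamma$. With $W=\Gamma A$ we have $B(\xi)=p(\xi)W(\xi)$ and
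$$G=A^*(I-\Gamma^*\Gamma)A+(W^*W+\Delta B^*B).\tag{4}$$

We now use Brahmagupta's identity, in which the cross terms cancel:
$$u\,(W^*W+\Delta B^*B)=(W+p\Delta B)^*(W+p\Delta B)+\Delta\,(pW-B)^*(pW-B).\tag{5}$$
The column $pW-B$ vanishes at $\xi$. So does $W+p\Delta B$, whose value there is $u(\xi)W(\xi)$. Write
$$W+p\Delta B=(x-\xi)X,\qquad pW-B=(x-\xi)Y.$$
Multiplying (5) by $u/(x-\xi)^2$ gives
$$q^2(W^*W+\Delta B^*B)=uX^*X+u\Delta\,Y^*Y.$$
Together with (4), this proves (b) with $Z=q\,(I-\Gamma^*\Gamma)^{1/2}A$. The degree bounds hold because $p$, $p\Delta$ and $q$ have degree at most $2\ell+1$. ∎

## 5. Proof of the theorems

**Lemma 5.** *Let $K\subset\mathbb R$ be compact, and let $h_1,\dots,h_n\in\mathbb R[x]$ have no common complex zero. Then $1=\sum_if_ih_i^2$ for some $f_i\in\mathbb R[x]$ that are nonnegative on $K$.*

*Proof.* By Bézout's identity, $1=\sum_ip_ih_i^2$ with $p_i\in\mathbb R[x]$. Choose $\varepsilon>0$ such that $\rho=1-\varepsilon\sum_ih_i^2$ satisfies $0\le\rho<1$ on $K$. Put
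$$f_i=\varepsilon(1+\rho+\dots+\rho^{N-1})+\rho^Np_i.$$
Then
$$\sum_if_ih_i^2=(1-\rho)(1+\rho+\dots+\rho^{N-1})+\rho^N=1.$$
On $K$ we have $f_i\ge\varepsilon-\rho^N|p_i|$, which is positive throughout $K$ for large $N$. ∎

**Proof of Theorem 2.** Write $K=K_0\cup\Xi$, where $\Xi$ is the set of isolated points. Put
$$\varphi=\prod_{\xi\in\Xi}(x-\xi),\qquad \varphi_\xi=\frac{\varphi}{x-\xi}\quad(\xi\in\Xi).$$
Take $w_1,w_2$ from Lemma 3. For each $\xi\in\Xi$, take $u_\xi,q_\xi$ from Lemma 4 and choose $i(\xi)\in\{1,2\}$ with $w_{i(\xi)}(\xi)\ne0$. Let $h_1,\dots,h_{\nu+2}$ be the polynomials
$$\varphi w_1,\qquad \varphi w_2,\qquad \varphi_\xi q_\xi w_{i(\xi)}\quad(\xi\in\Xi).$$
They have no common complex zero: the common zeros of the first two are the points $\xi\in\Xi$, and $\varphi_\xi q_\xi w_{i(\xi)}$ does not vanish at $\xi$. Fix an identity $1=\sum_if_ih_i^2$ as in Lemma 5. All choices so far depend only on $K$.

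Now let $F$ be as in the theorem. Lemma 3, followed by Lemma 4 with $G=w_{i(\xi)}^2F$, gives
$$
\begin{aligned}
(\varphi w_i)^2F&=\varphi^2\,A_i^*A_i+\varphi^2\Delta\,B_i^*B_i &&(i=1,2),\\
(\varphi_\xi q_\xi w_{i(\xi)})^2F&=\varphi_\xi^2\,Z_\xi^*Z_\xi+\varphi_\xi^2u_\xi\,X_\xi^*X_\xi+\varphi_\xi^2u_\xi\Delta\,Y_\xi^*Y_\xi &&(\xi\in\Xi).
\end{aligned}
$$
All the columns have degree at most $d/2+5\ell+2$. The $3\nu+4$ scalar weights on the right depend only on $K$. They are nonnegative on $K$ by Lemma 4(a), because $\Delta\ge0$ on $K_0$, $\varphi$ vanishes on $\Xi$, and $\varphi_\xi$ vanishes on $\Xi\setminus\{\xi\}$.

Substitute these identities into $F=\sum_if_i\,h_i^2F$. This proves the theorem, with each $e_k$ equal to one of these weights times the corresponding $f_i$. ∎

**Proof of Theorem 1.** A certificate implies $F\succeq0$ on $K_S$ by evaluation.

For the converse, $K_S$ is a finite disjoint union of compact intervals and points, so Theorem 2 applies to it. By saturation we can fix representations
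$$e_k=\sum_{j=0}^sg_j\sigma_{jk}$$
with each $\sigma_{jk}$ a sum of squares. Let $\kappa\ge0$ be an integer bounding the degrees of all the $g_j\sigma_{jk}$, and put
$$c_S=\kappa+10\ell+4.$$
This number depends only on $S$.

Let $\mathcal H$ be complex, and let $F$ be hermitian with $\deg F\le d$ and $F\succeq0$ on $K_S$. Theorem 2 gives
$$F=\sum_{j=0}^sg_j\Sigma_j,\qquad \Sigma_j=\sum_k\sigma_{jk}A_k^*A_k,\qquad \deg(g_j\Sigma_j)\le d+c_S.$$
Each $\Sigma_j$ lies in $\mathcal B(\mathcal H)[x]$ and is positive semidefinite on $\mathbb R$. By (F1), $\Sigma_j=F_j^*F_j$ for some $F_j\in\mathcal B(\mathcal H)[x]$. This proves the complex case.

If $\mathcal H$ is real, apply the complex case to the complexification of $F$. Write $F_j=F_{j,1}+\mathrm iF_{j,2}$ with $F_{j,1},F_{j,2}\in\mathcal B(\mathcal H)[x]$. Taking real parts gives
$$F=\sum_{j=0}^sg_j\bigl(F_{j,1}^*F_{j,1}+F_{j,2}^*F_{j,2}\bigr).$$
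The degree bound is preserved, since $\deg(F_{j,i}^*F_{j,i})\le2\deg F_j=\deg(F_j^*F_j)$. ∎
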